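\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathsf{i}}
\DeclareMathOperator{\im}{Im}

\title[The infinite-dimensional Haviland and Nussbaum theorems]{A short proof of the infinite-dimensional Haviland and Nussbaum theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schm\"udgen proved that a normalized linear functional on a commutative unital real algebra $A$ is represented by a cylinder measure if it is $A_+$-positive, or if it is positive and satisfies Carleman's condition on a basis of a generating subspace. We give a short self-contained proof. The Carleman case is reduced to Haviland's condition by an induction in which one variable is frozen, and a single Hahn--Banach extension then yields all finite-dimensional distributions at once. The finite-dimensional theorems of Haviland and Nussbaum are not assumed.
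\end{abstract}

\maketitle

\textbf{AMS Subject Classification (2020)}. 44A60 (Primary), 28C20, 46G12 (Secondary).\\

\textbf{Key words:} moment problem, cylinder measure, Carleman condition, Haviland's theorem, Nussbaum's theorem

\section{Introduction}

Two classical results produce a representing measure for a linear functional on $\R[x_1,\dots,x_d]$. Haviland's theorem \cite{hav} requires the functional to be nonnegative on all nonnegative polynomials. Nussbaum's theorem \cite{nus} requires this only for squares, but adds Carleman's growth condition on the variables. For an arbitrary commutative unital real algebra $A$ the corresponding question reads:

\smallskip
{\it Do these conditions still yield an integral representation when $A$ has infinitely many generators?}
\smallskip

\noindent
The main theorem of Schm\"udgen's paper \cite[Theorem 12]{schm} says that they do, provided that cylinder measures are admitted. We give a simpler proof of this theorem, which is restated in full as Theorem \ref{main}.

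The new step is the proof that Carleman's condition implies Haviland's condition (Proposition \ref{freeze}). Let $f(x,y)=\sum_k x^kf_k(y)$ be a nonnegative polynomial, where $x$ is a single variable. We replace each $f_k$ by its ``conditional expectation'' $h_k(x)$ given $x$, which is just an $L^2$-projection. By induction on the number of variables, $\sum_k a^kh_k(x)\geq 0$ for every constant $a$. Putting $a=x$ and integrating shows that the functional is nonnegative at $f$. After this reduction the two cases of the theorem are treated together.

The proof uses the Hahn--Banach theorem, the Riesz representation theorems for $C_c(\R^d)$ and for Hilbert spaces, and basic integration theory. Every fact about moments that is needed, including those in one variable, is proved below. There are no algebras of fractions, Positivstellens\"atze, self-adjoint operators or quasi-analytic classes. We also need no uniqueness theorem for representing measures. (Uniqueness is not asserted in Theorem \ref{main}, and we do not reprove that half of Nussbaum's theorem.)

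Sections \ref{cylsec} and \ref{momsec} fix the definitions. Section \ref{onesec} collects three lemmas on measures on the line. The reduction just described and the main theorem are proved in Section \ref{mainsec}.

The proof in \cite{schm} treats the $A_+$-positive case by an algebra of fractions, the fibre theorem \cite{fibre} and a Stone--Weierstrass argument. For the Carleman case it quotes both the existence and the uniqueness part of Nussbaum's theorem. Infusino, Kuhlmann, Kuna and Michalski \cite{ikkm} derive results of this type from the finite-dimensional theorems by projective limits. Nussbaum's theorem itself is usually proved by the theory of commuting self-adjoint operators, see \cite{nus}, \cite{ps} and the earlier papers of Devinatz \cite{dev} and Eskin \cite{esk}. The closest work that avoids operators is due to Marshall \cite{mar1}, \cite{mar2} and, for infinitely many variables, to Ghasemi, Kuhlmann and Marshall \cite{gkm}. It combines localization at the elements $1+x_j^2$, a representation theorem for Archimedean quadratic modules, and the $L^s$-density theorem of Berg and Christensen \cite{bc}.

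Several of our ingredients are known. Proposition \ref{hb} is the extension argument of M.~Riesz and Choquet (see \cite[\S 34]{cho}), applied to all cylinder functions simultaneously; a similar extension occurs in \cite[Section 3]{gkm}. Lemma \ref{stable} goes back to \cite{nus}. Lemma \ref{point} and its proof belong to the classical theory of Carleman and M.~Riesz (see \cite{akh}), and Lemma \ref{sign} has a counterpart for polynomial densities in \cite{las}. Decomposing a functional by means of densities is an idea from Netzer's proof \cite{net} of the fibre theorem, which concerns bounded polynomials. The substitution $a=x$ is an elementary case of the positivity of integrals against vector-valued measures, as used in \cite{cz} and \cite{lan}. What appears to be new is the inductive proof of Proposition \ref{freeze}.

\section{Cylinder measures in coordinates}\label{cylsec}

We follow the terminology of \cite[Chapter IV]{gv}. Let $V$ be a real locally convex Hausdorff space with topological dual $V'$. For each finite-dimensional subspace $\cF$ of $V$, the restriction map $r_\cF:V'\to\cF^*$ is onto by the Hahn--Banach theorem. The sets $r_\cF^{-1}(M)$, with $M\subseteq\cF^*$ a Borel set, are the {\it cylinder sets}.

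\begin{dfn}
A function $\mu$ on the cylinder sets is a \emph{cylinder measure} on $V'$ if $M\mapsto\mu(r_\cF^{-1}(M))$ is a Borel probability measure on $\cF^*$ for every $\cF$. It is \emph{continuous} if for all $\varepsilon,a>0$ the inequality $\mu(\{\chi:|\chi(t)|\geq a\})\leq\varepsilon$ holds for all $t$ in some neighbourhood of $0$ in $V$.
\end{dfn}

Fix a vector space basis $S$ of $V$. For finite $F\subseteq S$ we have the surjection $r_F:V'\to\R^F$, $\chi\mapsto(\chi(s))_{s\in F}$. Every $\cF$ lies in the span of some $F$, so the cylinder sets are the sets $r_F^{-1}(M)$ with $M\subseteq\R^F$ Borel. Call a family of finite Borel measures $\nu_F$ on the spaces $\R^F$ {\it compatible} if $\nu_F$ is the image of $\nu_G$ under the coordinate projection whenever $F\subseteq G$. A compatible family of probability measures defines a cylinder measure by
\begin{align}\label{defmu}
\mu(r_F^{-1}(M)):=\nu_F(M).
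\end{align}
Indeed, if $r_F^{-1}(M)=r_G^{-1}(M')$, then $M$ and $M'$ have the same preimage in $\R^{F\cup G}$, because $r_{F\cup G}$ is onto; hence $\nu_F(M)=\nu_G(M')$. The measure induced on $\cF^*$ is the image of $\nu_F$ for any $F$ whose span contains $\cF$. As usual, the integral of a function $\varphi\circ r_F$ with respect to $\mu$ is $\int\varphi\,d\nu_F$.

\section{Moment functionals and polynomials}\label{momsec}

The setting is that of \cite{schm}. Let $A$ be a commutative unital real algebra, $T$ a linear subspace that generates $A$ as a unital algebra, and $S$ a basis of $T$. We write $\cT$ for $T$ with a given locally convex Hausdorff topology. Let $\hat A$ be the set of unital algebra homomorphisms $A\to\R$ (the characters), $\hat A\lceil T$ the set of their restrictions to $T$, and
$$A_+:=\{f\in A:\chi(f)\geq0\ \text{ for all }\chi\in\hat A\}.$$
A linear functional $L$ on $A$ is {\it positive} if $L(f^2)\geq0$ for all $f\in A$. In this case the Cauchy--Schwarz inequality $L(fg)^2\leq L(f^2)L(g^2)$ holds.

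Let $P:=\R[x_s:s\in S]$, and let $\pi:P\to A$ be the surjective unital homomorphism with $\pi(x_s)=s$. For $p\in P$ and a linear functional $\chi$ on $T$, let $p(\chi)$ be the value of $p$ at the point $(\chi(s))_{s\in S}$. Then
\begin{align}\label{char}
p(\chi\lceil T)=\chi(\pi(p))\quad\text{for }\chi\in\hat A,\ p\in P.
\end{align}

\begin{dfn}\label{defrep}
Let $L$ be a linear functional on $A$ and $\mu$ a cylinder measure on $\cT'$. We write
\begin{align}\label{rep}
L(f)=\int_{\cT'}f(\chi)\,d\mu(\chi)\quad\text{for }f\in A
\end{align}
if every $p\in P$ is $\mu$-integrable and $L(\pi(p))=\int p(\chi)\,d\mu(\chi)$. If (\ref{rep}) holds for some $\mu$ and $\cT'\subseteq\hat A\lceil T$, then $L$ is called a \emph{moment functional}.
\end{dfn}

When $\cT'\subseteq\hat A\lceil T$, the integrand in (\ref{rep}) is, by (\ref{char}), the value of the character $\chi$ at $f$, so this is the notion of \cite{schm}. In general $f(\chi)$ stands for $p(\chi)$ with $\pi(p)=f$, and this is unambiguous almost everywhere. For if $\pi(p)=\pi(p')$, then $\int(p-p')^2d\mu=L(0)=0$, so $p=p'$ outside a cylinder set of measure zero. For the same reason each point in the support of $\nu_F$ satisfies all polynomial relations among the elements of $F$, that is, it is a character of the unital subalgebra generated by $F$.

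\section{Carleman's condition in one variable}\label{onesec}

A sequence $(u_n)_{n\geq1}$ of nonnegative numbers is a {\it Carleman sequence} if
$$\sum_{n=1}^\infty u_n^{-1/(2n)}=+\infty,$$
where a term with $u_n=0$ counts as $+\infty$. Multiplication by a constant $c>0$ does not affect this property, since $c^{1/(2n)}\to1$. A {\it Carleman measure} is a finite positive Borel measure $\rho$ on $\R$ whose moments $m_n(\rho):=\int x^{2n}d\rho$ are finite and form a Carleman sequence.

\begin{lem}\label{stable}
If $\rho$ is a Carleman measure, $c\geq 0$, and $0\leq u_n\leq c\,m_{2n}(\rho)^{1/2}$ for all $n\geq 1$, then $(u_n)$ is a Carleman sequence.
\end{lem}
\begin{proof}
We may assume that $c>0$, that $\rho$ is not concentrated at $0$, and that $\rho(\R)=1$. The numbers $\alpha_n:=m_n(\rho)^{-1/(2n)}$ are nonincreasing by H\"older's inequality, and their sum diverges. Hence $\sum_n\alpha_{2n}=\infty$. Now use $u_n^{-1/(2n)}\geq c^{-1/(2n)}\alpha_{2n}$.
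\end{proof}

\begin{lem}\label{point}
Let $\tau$ be a Carleman measure and $\im z>0$. There are $q_N\in\C[x]$ with $q_N(z)=1$ and $\int|q_N|^2d\tau\to0$.
\end{lem}
\begin{proof}
If the support of $\tau$ is finite, take a polynomial that vanishes on it and equals $1$ at $z$. Otherwise normalize $\tau(\R)=1$ and let $p_0=1,p_1,\dots$ be the real orthonormal polynomials of $\tau$ with positive leading coefficients. Since $xp_n\perp p_k$ for $k<n-1$, we have
\begin{align}\label{rec}
xp_n=b_{n+1}p_{n+1}+a_np_n+b_np_{n-1},
\end{align}
with $a_n\in\R$, $p_{-1}:=0$, $b_0:=0$, and $b_n=\int xp_np_{n-1}d\tau>0$ for $n\geq1$. The leading coefficient of $p_n$ is $(b_1\cdots b_n)^{-1}$, so $b_1\cdots b_n=\int x^np_n\,d\tau\leq m_n(\tau)^{1/2}$. The arithmetic--geometric mean inequality and $n!\geq((n+1)/e)^n$ give
$$m_n(\tau)^{-1/(2n)}\leq\Big(\frac1{n!}\prod_{k=1}^n\frac k{b_k}\Big)^{1/n}\leq\frac e{n(n+1)}\sum_{k=1}^n\frac k{b_k}.$$
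Summed over $n$, the right-hand side equals $e\sum_k 1/b_k$. Thus $\sum_k1/b_k=\infty$.

Put $w_n:=b_n\im\big(p_n(z)\overline{p_{n-1}(z)}\big)$. Evaluate (\ref{rec}) at $z$, multiply by $\overline{p_n(z)}$ and take imaginary parts. This yields $w_{n+1}-w_n=|p_n(z)|^2\im z$. As $w_0=0$ and $p_0=1$, we get $w_n\geq\im z$ for $n\geq1$, and so
$$|p_n(z)|^2+|p_{n-1}(z)|^2\geq 2w_n/b_n\geq2\im z/b_n.$$
Therefore $K_N:=\sum_{n\leq N}|p_n(z)|^2\to\infty$. The polynomial $q_N:=K_N^{-1}\sum_{n\leq N}\overline{p_n(z)}\,p_n$ satisfies $q_N(z)=1$ and $\int|q_N|^2d\tau=K_N^{-1}$.
\end{proof}

\begin{lem}\label{sign}
Let $\rho$ be a Carleman measure and $h\in L^2(\rho)$ a real function. If $\int p^2h\,d\rho\geq0$ for all $p\in\R[x]$, then $h\geq0$ $\rho$-almost everywhere.
\end{lem}
\begin{proof}
The measure $\tau:=|h|\rho$ satisfies $m_n(\tau)\leq\|h\|_{L^2(\rho)}m_{2n}(\rho)^{1/2}$, so it is a Carleman measure by Lemma \ref{stable}. Let $\im z>0$ and take $q_N$ from Lemma \ref{point}. The polynomials $g_N:=(1-q_N)/(x-z)$ converge to $(x-z)^{-1}$ in $L^2(\tau)$, since $|x-z|\geq\im z$ on $\R$. Each $|g_N|^2$ is a sum of two squares of real polynomials. Hence
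$$\int\frac{h(x)}{|x-z|^2}\,d\rho(x)=\lim_{N\to\infty}\int|g_N|^2h\,d\rho\geq0.$$
Let $0\leq\varphi\in C_c(\R)$. By Fubini's theorem, the Poisson integrals
$$\varphi_\varepsilon(x):=\frac\varepsilon\pi\int\frac{\varphi(a)}{|x-a-\ii\varepsilon|^2}\,da,\quad \varepsilon>0,$$
satisfy $\int\varphi_\varepsilon h\,d\rho\geq0$. They converge boundedly to $\varphi$ as $\varepsilon\to0$. Thus $\int\varphi h\,d\rho\geq0$ for all such $\varphi$, which means that $h\rho$ is a positive measure.
\end{proof}

\section{Integral representations}\label{mainsec}

We prepare the main theorem by two propositions on polynomial algebras. In the first, $S$ can be any set, and the elements of $P=\R[x_s:s\in S]$ are regarded as functions on $\R^S$.

\begin{prop}\label{hb}
Let $\Lambda$ be a linear functional on $P$ such that $\Lambda(p)\geq0$ whenever $p\geq0$ on $\R^S$. Then there is a compatible family of measures $\nu_F$ with $\Lambda(p)=\int p\,d\nu_F$ for all finite $F\subseteq S$ and all $p\in\R[x_s:s\in F]$.
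\end{prop}
\begin{proof}
Let $E_F$ be the space of continuous real functions of polynomial growth on $\R^F$, viewed as functions on $\R^S$, and let $E:=\bigcup_FE_F$. On the vector space $E$ define
$$\Lambda^*(\varphi):=\inf\{\Lambda(p):p\in P,\ p\geq\varphi\}.$$
This is finite, because $|\varphi|\leq p$ implies $|\Lambda^*(\varphi)|\leq\Lambda(p)$. It is sublinear and agrees with $\Lambda$ on $P$. By the Hahn--Banach theorem, $\Lambda$ has a linear extension $\tilde\Lambda\leq\Lambda^*$ to $E$. If $\varphi\geq0$, then $\tilde\Lambda(-\varphi)\leq\Lambda^*(-\varphi)\leq0$, so $\tilde\Lambda(\varphi)\geq0$.

By the Riesz representation theorem, $\tilde\Lambda$ is given on $C_c(\R^F)$ by a positive Borel measure $\nu_F$. Choose $\eta_n\in C_c(\R^F)$ with $0\leq\eta_n\uparrow1$ and $\eta_n(x)=1$ for $|x|^2\leq n$. Then $1-\eta_n\leq|x|^2/n$, so for $0\leq\varphi\in E_F$,
$$0\leq\tilde\Lambda(\varphi)-\int\varphi\eta_n\,d\nu_F=\tilde\Lambda(\varphi(1-\eta_n))\leq\tfrac1n\tilde\Lambda(|x|^2\varphi).$$
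Monotone convergence gives $\tilde\Lambda(\varphi)=\int\varphi\,d\nu_F$, and by linearity this holds for all $\varphi\in E_F$, in particular for polynomials. If $F\subseteq G$, then $\nu_F$ and the image of $\nu_G$ both give the integral $\tilde\Lambda(\varphi)$ to each bounded continuous $\varphi$ on $\R^F$. Hence they coincide.
\end{proof}

A nonnegative polynomial in one variable has the form $|q|^2$ with $q\in\C[x]$, so it is a sum of two real squares. Thus Proposition \ref{hb} contains Hamburger's theorem: {\it every positive functional on $\R[x]$ is the integral with respect to a finite positive measure on $\R$.}

The next proposition is the key step.

\begin{prop}\label{freeze}
Let $\Lambda$ be a positive functional on $\R[x_1,\dots,x_d]$ such that $(\Lambda(x_j^{2n}))_{n\geq1}$ is a Carleman sequence for each $j$. Then $\Lambda(f)\geq0$ for every polynomial $f$ that is nonnegative on $\R^d$.
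\end{prop}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $d\geq1$. By Hamburger's theorem, the restriction of $\Lambda$ to $\R[x_j]$ is given by a Carleman measure $\rho_j$. Write $x:=x_1$, $y:=(x_2,\dots,x_d)$, $\rho:=\rho_1$ and $f=\sum_{k=0}^mx^kf_k(y)$.

For $p\in\R[x]$, the functional $g\mapsto\Lambda(p^2g)$ on $\R[y]$ is positive. It inherits the Carleman conditions by Lemma \ref{stable}, since $\Lambda(p^2x_j^{2n})\leq\Lambda(p^4)^{1/2}m_{2n}(\rho_j)^{1/2}$. For each $a\in\R$ the polynomial $f(a,y)\in\R[y]$ is nonnegative, so the induction hypothesis gives
\begin{align}\label{frozen}
\Lambda\big(p(x)^2f(a,y)\big)\geq0\quad\text{for }p\in\R[x],\ a\in\R.
\end{align}

Next, $|\Lambda(pf_k)|\leq\Lambda(f_k^2)^{1/2}\|p\|_{L^2(\rho)}$ by the Cauchy--Schwarz inequality. Thus $p\mapsto\Lambda(pf_k)$ is a bounded functional on a subspace of $L^2(\rho)$, and there are real Borel functions $h_k\in L^2(\rho)$ such that
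\begin{align}\label{cond}
\Lambda(pf_k)=\int p\,h_k\,d\rho\quad\text{for }p\in\R[x].
\end{align}
Put $H(a,x):=\sum_ka^kh_k(x)$. By (\ref{cond}), the left-hand side of (\ref{frozen}) equals $\int p(x)^2H(a,x)\,d\rho(x)$. So Lemma \ref{sign} shows that, for each $a$, we have $H(a,x)\geq0$ for $\rho$-almost all $x$. Discard the exceptional null sets for all rational $a$. For each remaining $x$, the polynomial $H(\cdot,x)$ is nonnegative on the rationals, hence on $\R$, and in particular $H(x,x)\geq0$. Using (\ref{cond}) with $p=x^k$ we obtain
$$\Lambda(f)=\sum_k\Lambda(x^kf_k)=\int H(x,x)\,d\rho(x)\geq0.\qedhere$$
\end{proof}

We return to the setting of Section \ref{momsec} and prove \cite[Theorem 12]{schm}.

\begin{thm}\label{main}
For a linear functional $L$ on $A$ with $L(1)=1$, consider the conditions:
\begin{itemize}
\item[(i)] $L(f)\geq0$ for all $f\in A_+$.
\item[(ii)] $L$ is positive, and $\sum_{n=1}^\infty L(s^{2n})^{-1/(2n)}=+\infty$ for every $s\in S$.
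\end{itemize}
Either condition implies that some cylinder measure $\mu$ on $\cT'$ satisfies
$$L(f)=\int_{\cT'}f(\chi)\,d\mu(\chi)\quad\text{for }f\in A.$$
This cylinder measure is continuous whenever $L(t^2)\leq q(t)^2$ for all $t\in\cT$ and some continuous seminorm $q$ on $\cT$. If $\cT'\subseteq\hat A\lceil T$, then $L$ is a moment functional.
\end{thm}
\begin{proof}
Put $\Lambda:=L\circ\pi$, and let $p\in P$ be nonnegative on $\R^S$. In case (i), we have $\pi(p)\in A_+$ by (\ref{char}), so $\Lambda(p)\geq0$. In case (ii), $\Lambda(p)\geq0$ by Proposition \ref{freeze}, applied to the finitely many variables that occur in $p$. In both cases Proposition \ref{hb} provides a compatible family $(\nu_F)$, and these are probability measures because $\Lambda(1)=1$. The cylinder measure $\mu$ defined by (\ref{defmu}) satisfies $\int p(\chi)\,d\mu(\chi)=L(\pi(p))$ for all $p\in P$, which is the required representation.

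Each $t\in T$ equals $\pi(\ell)$ for a linear form $\ell\in P$, and $\ell(\chi)=\chi(t)$ for $\chi\in\cT'$. Given a seminorm $q$ as in the statement, Chebyshev's inequality yields
$$\mu(\{\chi:|\chi(t)|\geq a\})\leq a^{-2}\int\ell(\chi)^2d\mu(\chi)=a^{-2}L(t^2)\leq\varepsilon$$
whenever $q(t)\leq a\sqrt\varepsilon$. So $\mu$ is continuous. The last assertion holds by Definition \ref{defrep}.
\end{proof}

\begin{rem}
In (ii), Carleman's condition may be dropped for one element of $S$, as in the finite-dimensional results of \cite{nus} and \cite{mar2}. To see this, list the exceptional variable last in Proposition \ref{freeze} and start the induction at $d=1$, where nonnegative polynomials are sums of squares.
\end{rem}

\begin{rem}
If one grants Carleman's one-variable theorem, by which a Carleman measure is determined by its moments \cite{akh}, then Lemma \ref{point} can be omitted. Indeed, in Lemma \ref{sign} Hamburger's theorem gives a positive measure $\sigma$ with the same moments as $h\rho$. Then $\sigma+h^-\rho$ has the same moments as $h^+\rho$, which is a Carleman measure by Lemma \ref{stable}. So these two measures are equal, and this forces $h^-\rho=0$.
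\end{rem}

\end{document}
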